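\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{punto}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\D}{\mathbf{D}}
\newcommand{\lo}{\otimes^{\mathbf{L}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cX}{\mathcal{X}}
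\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pp}{^{\perp_{>0}}}

\begin{document}
\title[Tilting Modules as Tensor Products]{Tilting Modules over Commutative Rings\\ as Tensor Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all \emph{tilting modules} over an arbitrary commutative ring by generators and relations: up to equivalence, every $n$-tilting module is a tensor product of $n$ explicit $1$-tilting modules. Infinite tensor products yield all \emph{silting objects} of finite type, and all silting objects if the ring is Noetherian or an almost perfect domain.
\end{abstract}
\maketitle

\section{Introduction}

In this paper $R$ denotes a non-zero commutative ring with identity, $k(\p)$ is the residue field at $\p\in\Spec(R)$, and $M^c:=\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$ for a module or a complex $M$. For $X\subseteq\Spec(R)$ we let $\cF(X)$ be the set of finitely generated ideals $I$ with $V(I)\subseteq X$. The set $X$ is \emph{Thomason} if it is the union of these $V(I)$. In this case we put
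\[
X\text{-}\mathrm{Div}:=\{{}_RM\mid IM=M\text{ for every }I\in\cF(X)\}.
\]
Complexes are graded homologically. The derived category is $\D=\D(R)$, and $\D_{\ge n}$ (resp.\ $\D_{\le n}$) consists of the complexes with homology in degrees $\ge n$ (resp.\ $\le n$). Thus $\D_{\ge n}[1]=\D_{\ge n+1}$. Tilting modules may be infinitely generated; our terminology for them is that of \cite{GT}.

A classification in tilting theory has two halves: listing the tilting \emph{classes}, and exhibiting a tilting \emph{module} for each class. J. Abuhlail and M. Jarrar \cite{AJ} carried out both over almost perfect domains (\emph{APD}'s), where all tilting modules are $1$-tilting. The first half was later settled over Noetherian rings by L. Angeleri H\"ugel et al.\ \cite{APST}, and over all commutative rings by M. Hrbek and J. \v S\v tov\'\i\v cek \cite{HS}. The $n$-tilting classes correspond to the \emph{characteristic sequences}, i.e.\ the chains $X_1\supseteq\dots\supseteq X_n$ of Thomason sets with
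\begin{equation}\label{char}
\Ext^j_R(R/I,R)=0\quad\text{for all }I\in\cF(X_i)\text{ and }j<i.
\end{equation}

Less is known about the second half. For $n=1$, Hrbek \cite{H1} extended a construction of L. Fuchs and L. Salce \cite{FS} to obtain a tilting module $\delta(X)$ for each tilting class $X$-$\mathrm{Div}$; we recall it in \ref{tree}. For $n\ge2$, the modules constructed in \cite{HS} are the dual \emph{cotilting} ones. The explicit tilting modules known to us concern special situations: Gorenstein rings \cite{AHT}, regular rings of dimension two \cite{PT}, and the ``slice'' filtrations over Noetherian rings treated by Hrbek, T. Nakamura and \v S\v tov\'\i\v cek \cite{HNS}, whose introduction points out this scarcity. Our main result (Theorem \ref{MAIN}) settles the second half with no restriction on the ring, the class, or the projective dimension.

\vspace*{2mm}\textbf{MAIN THEOREM.} Let $R$ be a commutative ring and $n\ge1$.
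\begin{enumerate}
\item Every $n$-tilting $R$-module is equivalent to exactly one of the modules
\[
\delta(X_1)\otimes_R\dots\otimes_R\delta(X_n),\qquad X_1\supseteq\dots\supseteq X_n\text{ a characteristic sequence},
\]
and all these modules are $n$-tilting.
\item Each factor $\delta(X_i)$ may be replaced by any $1$-tilting module with tilting class $X_i$-$\mathrm{Div}$.
\item If $T,T'$ are tilting modules with $\Tor^R_j(T,T')=0$ for all $j>0$, then $T\otimes_RT'$ is a tilting module.
\end{enumerate}
\vspace*{2mm}

The reason is that silting complexes are closed under derived tensor products, and that this operation corresponds to adding functions on $\Spec(R)$. The method also works without a bound on the projective dimension. To each $f:\Spec(R)\to\mathbb Z$ such that all sets $\{f\ge n\}$ are Thomason we attach an infinite tensor product $\Theta(f)$, and we prove the following.
\begin{enumerate}
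\item[(a)] Every silting object of finite type is equivalent to a unique $\Theta(f)$.
\item[(b)] If $R$ is Noetherian or an APD, then the $\Theta(f)$ classify \emph{all} silting objects. On the other hand, some valuation domain has a silting object that is not of finite type.
\item[(c)] If $|R|<\aleph_\omega$, then every $\Theta(f)$ is silting. This bound is sharp.
\end{enumerate}
Over Noetherian rings, the silting objects \emph{of finite type} were parametrized by Angeleri H\"ugel and Hrbek \cite{AH2}; statement (b) removes that hypothesis and supplies the objects. We do not classify the silting objects that are not of finite type.

Section 2 fixes the results that we quote. In Section 3 we study two classes of complexes attached to a function on $\Spec(R)$ and construct $\Theta(f)$. Section 4 contains the proof of the Main Theorem, as well as a converse to the result of \cite{AJ} on coprimely packed APD's. Statements (a)--(c) are proved in Section 5.

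\section{Preliminaries}

This section gathers what we need on silting objects and Thomason sets.

\begin{punto}\label{aisle}
For $\mathcal S\subseteq\D$ put $\mathcal S\pp:=\{M\mid\RHom(S,M)\in\D_{\ge0}\text{ for all }S\in\mathcal S\}$. An object $T$ is a \textbf{generator} if $\RHom(T,M)=0$ implies $M=0$. A generator $T$ is \textbf{silting} if $T\pp$ contains $T$ and is closed under coproducts (see \cite[Proposition 4.13]{PV}). Two silting objects are \textbf{equivalent} if they have the same \textbf{silting class} $T\pp$. A silting object is of \textbf{finite type} if $T\pp=\mathcal S\pp$ for a set $\mathcal S$ of perfect complexes. It is a \textbf{silting complex} if it is isomorphic to a bounded complex of projective modules.

Let $\langle T\rangle$ be the smallest class that contains $T$ and is closed under coproducts, extensions and $[1]$. It is the aisle of a t-structure \cite{AJS}. So every $M$ lies in a triangle
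\begin{equation}\label{tri}
U\to M\to V\to U[1],\qquad U\in\langle T\rangle,\quad \RHom(T,V)\in\D_{\le-1}.
\end{equation}
Being an aisle, $\langle T\rangle$ is closed under summands, direct limits of complexes, and $-\lo N$ for $N\in\D_{\ge0}$.
\end{punto}

\begin{lemma}\label{crit}
\begin{enumerate}
\item Let $T$ be a generator, and let $\mathcal Z$ be closed under coproducts, extensions and $[1]$. If $T\in\mathcal Z\subseteq T\pp$, then $\langle T\rangle=\mathcal Z=T\pp$ and $T$ is silting.
\item If $T$ is silting, then $T\pp=\langle T\rangle\subseteq\D_{\ge a}$ for some $a\in\mathbb Z$.
\item If $T$ is silting, then $T\lo k(\p)$ has homology in exactly one degree $f_T(\p)$, and $k(\p)[i]\in T\pp$ if and only if $i\ge f_T(\p)$. Moreover, $T_\p$ is silting over $R_\p$, with silting class $T\pp\cap\D(R_\p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $M\in T\pp$ in (\ref{tri}), then $V\in T\pp$. Hence $\RHom(T,V)=0$ and $V=0$.

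(2) The equality follows from (1). The cone $C$ of $\bigoplus_{n\ge m}T[n]\to\prod_{n\ge m}T[n]$ is independent of $m$ and satisfies $\RHom(T,C)\in\D_{\ge m}$. So $C=0$. Taking $H_0$, we see that $H_{-n}(T)=0$ for $n\gg0$.

(3) We have $T\lo k(\p)\ne0$ because $\RHom(T,k(\p))\neq0$. By adjunction, $k(\p)[i]\in T\pp$ if and only if $T\lo k(\p)\in\D_{\le i}$. This holds whenever $H_i(T\lo k(\p))\ne0$, since $k(\p)[i]$ is then a summand of $T\lo k(\p)\in\langle T\rangle$. The last assertion follows by adjunction from $T_\p\in\langle T\rangle$.
\end{proof}

A morphism in $\D$ is \textbf{phantom} if its composite with every morphism from a perfect complex is zero. We quote the following results.

\begin{lemma}\label{known}
\begin{enumerate}
\item \emph{(\cite{We})} A module is $n$-tilting if and only if it is silting and has projective dimension at most $n$. The two notions of equivalence agree.
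\item \emph{(\cite{BS}, \cite[Theorem 3.6]{MV})} Every silting complex is of finite type.
\item \emph{(\cite[Theorem 6.1]{Sa})} Let $(\mathcal A,\mathcal B)$ be a cotorsion pair of modules over any associative ring. If $\mathcal B$ is closed under direct limits, then $\mathcal B$ is definable; in particular it is closed under pure submodules.
\item \emph{(\cite{GJ}, \cite{Be})} If $|R|\le\aleph_d$ with $d<\omega$, then $\D$ has pure global dimension at most $d+1$. Hence every composite of $d+2$ phantom morphisms is zero.
\end{enumerate}
\end{lemma}

\begin{punto}\label{compact}
The constructible topology on $\Spec(R)$ is compact. In this topology Zariski closed sets are closed and Thomason sets are open. Consequently, if $V(J)\subseteq\bigcup_\lambda V(I_\lambda)$ with all $I_\lambda$ finitely generated, then $J$ contains a finite product of the $I_\lambda$ (repetitions allowed).

For a perfect complex $P$ put $P^*:=\RHom(P,R)$ and
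\[
s_P(\p):=\sup\{i\mid H_i(P\lo k(\p))\ne0\}.
\]
Each set $\{s_P\ge n\}$ is defined by rank conditions, so it equals $V(I)$ for a finitely generated ideal $I$. By Nakayama's lemma, the lowest non-zero homology of $P^*_\p$ lies in degree $-s_P(\p)$. We write $K(I)$ for the Koszul complex on a finite generating set of $I$.
\end{punto}

\begin{lemma}\label{width}
Let $X=\bigcup_\lambda V(I_\lambda)$ with all $I_\lambda$ finitely generated. The following are equivalent for $M\in\D$ and $n\in\mathbb Z$:
\begin{enumerate}
\item $R/I_\lambda\lo M\in\D_{\ge n}$ for all $\lambda$;
\item $K(I_\lambda)\lo M\in\D_{\ge n}$ for all $\lambda$;
\item $G\lo M\in\D_{\ge n}$ for every bounded complex $G\in\D_{\ge0}$ whose homology is supported in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(3)\Rightarrow(2)$ is clear, and $(2)\Rightarrow(1)$ holds since $R/I_\lambda$ is a summand of $R/I_\lambda\lo K(I_\lambda)$. For $(1)\Rightarrow(3)$, truncations and direct limits reduce us to a finitely generated module $G$. By \ref{compact}, $G$ has a finite filtration each of whose factors $G'$ is killed by some $I_\lambda$. Finally, $G'\lo M\simeq G'\lo_{R/I_\lambda}(R/I_\lambda\lo M)\in\D_{\ge n}$.
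\end{proof}

\section{Complexes over Commutative Rings}

In this section we show that the candidates for silting classes are compatible with tensor products, and we construct an object that generates each of them as an aisle.

\begin{definition}
A \textbf{Thomason function} is a map $f:\Spec(R)\to\mathbb Z\cup\{\infty\}$ such that $X_n(f):=\{f\ge n\}$ is Thomason for every $n\in\mathbb Z$. It is \textbf{finite} if it omits the value $\infty$. We set
\begin{align*}
\cY_f&:=\{M\in\D\mid R/I\lo M\in\D_{\ge n}\text{ for all }n\in\mathbb Z,\ I\in\cF(X_n(f))\},\\
\cX_f&:=\{N\in\D\mid\RHom(N,M)\in\D_{\ge0}\text{ for all }M\in\cY_f\},\\
\cP_f&:=\{P\in\D\mid P\text{ is perfect and }s_P\le f\}.
\end{align*}
\end{definition}

By compactness, Thomason functions are bounded below. They are closed under addition, because
\begin{equation}\label{sum}
X_n(f+g)=\bigcup_{a+b=n}X_a(f)\cap X_b(g).
\end{equation}
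The class $\cY_f$ is closed under coproducts, extensions and $[1]$. It determines $f$, since $k(\p)[i]\in\cY_f$ if and only if $i\ge f(\p)$. Directly from the definition,
\begin{equation}\label{local}
N[f(\p)]\in\cY_f\quad\text{for every $R_\p$-module $N$, if }f(\p)<\infty.
\end{equation}

The class $\cX_f$ increases with $f$ and is closed under coproducts and extensions. It also contains the union of any chain of complexes $0=N_0\subseteq N_1\subseteq\cdots$ with all $N_{l+1}/N_l\in\cX_f$. Indeed, for $M\in\cY_f$ the maps $\Hom_\D(N_{l+1},M)\to\Hom_\D(N_l,M)$ are onto, so the relevant $\varprojlim^1$ term of the Milnor sequence vanishes.

\begin{lemma}\label{perf}
We have $\cY_f=\cP_f\pp$. In particular $\cP_f\subseteq\cX_f$.
\end{lemma}

\begin{proof}
Let $P\in\cP_f$ and $M\in\cY_f$. By \ref{compact}, $H_{-n}(P^*)$ is supported in $X_n(f)$. So $H_{-n}(P^*)[-n]\lo M\in\D_{\ge0}$ for every $n$, by Lemma \ref{width}. As $P^*$ is bounded, $\RHom(P,M)\simeq P^*\lo M\in\D_{\ge0}$.

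Conversely, if $I\in\cF(X_n(f))$, then $P:=K(I)^*[n]$ belongs to $\cP_f$, and $\RHom(P,M)\simeq K(I)\lo M[-n]$. Apply Lemma \ref{width}.
\end{proof}

\begin{proposition}\label{tensor}
We have $\cY_f\lo\cY_g\subseteq\cY_{f+g}$ and $\cX_f\lo\cX_g\subseteq\cX_{f+g}$.
\end{proposition}

\begin{proof}
Let $M\in\cY_f$ and $M'\in\cY_g$. For $I\in\cF(X_a(f))$, $I'\in\cF(X_b(g))$ and $A:=R/(I+I')$ we have
\[
A\lo M\lo M'\simeq(A\lo M)\lo_A(A\lo M')\in\D_{\ge a+b}.
\]
The first inclusion now follows from (\ref{sum}) and Lemma \ref{width}.

Let $N\in\cX_f$, $N'\in\cX_g$ and $M\in\cY_{f+g}$. By the K\"unneth formula over residue fields, $\cP_f\lo\cP_g\subseteq\cP_{f+g}$. So Lemma \ref{perf} gives $\RHom(P,M)\in\cY_f$ for every $P\in\cP_g$, whence
\[
\RHom(P,\RHom(N,M))\simeq\RHom(N,\RHom(P,M))\in\D_{\ge0}.
\]
By Lemma \ref{perf} again, $\RHom(N,M)\in\cY_g$. Thus $\RHom(N\lo N',M)\in\D_{\ge0}$.
\end{proof}

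The next result can also be obtained from \cite{H2} through the duality in \cite{AH2}. We give a direct proof.

\begin{proposition}\label{class}
If $T$ is silting of finite type, then $f_T$ is a finite Thomason function and $T\pp=\cY_{f_T}$.
\end{proposition}

\begin{proof}
Write $T\pp=\mathcal S\pp$ with $\mathcal S$ a set of perfect complexes. By Lemma \ref{crit} (3), $f:=f_T=\sup_{P\in\mathcal S}s_P$. So $f$ is Thomason, and $\cY_f\subseteq T\pp$ by Lemma \ref{perf}.

For the converse let $M\in T\pp$, $P\in\mathcal S$, and $\{s_P\ge n\}=V(I)$ with $I$ finitely generated. By Lemma \ref{width}, it suffices to show that $M':=R/I\lo M$ lies in $\D_{\ge n}$. Note that $M'\in T\pp$, so $M'$ is bounded below. Suppose that its lowest non-zero homology is in degree $j<n$. Choose $0\ne h\in H:=H_j(M')^c$ and a prime $\p$ minimal over $\mathrm{Ann}(h)$. Then $\p\supseteq I$, so the lowest non-zero homology $G$ of $P^*_\p$ lies in a degree $m\le-n$.

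Being finitely presented, $G$ maps onto $R_\p/J$ for a finitely generated proper ideal $J$ (take the entries of a minimal presentation matrix). A power of $J$ kills the non-zero element $h/1\in H_\p$. Hence
\[
0\ne\Hom_{R_\p}(G,H_\p)\simeq H_{-j-m}\big(\RHom(P^*,(M')^c)\big)_\p.
\]
But $-j-m>0$ and $\RHom(P^*,(M')^c)\simeq\RHom(P,M')^c\in\D_{\le0}$, a contradiction.
\end{proof}

\begin{punto}\label{tree}
(\cite{FS}, \cite{H1}, \cite{AH1}) Let $X$ be a Thomason set. Choose a set $\mathcal G$ of finite sequences $x=(x_1,\dots,x_{r(x)})$ in $R$ with $X=\bigcup_{x\in\mathcal G}V(x)$. Let $B$ be the set of finite words in the letters $(x,i)$, where $x\in\mathcal G$ and $1\le i\le r(x)$, and let $\omega$ be the empty word. Consider the complex
\[
\Delta:=\big(R^{(B\times\mathcal G)}\xrightarrow{\ \partial\ }R^{(B)}\big),\qquad\partial(w,x):=w-\sum_{i}x_i\cdot w(x,i),
\]
in degrees $1$ and $0$, where $w(x,i)$ denotes concatenation. We set
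\[
\Theta(X):=\Delta\oplus\Delta/R\omega\qquad\text{and}\qquad\delta(X):=H_0(\Theta(X)).
\]
The \textbf{unit} of $\Theta(X)$ is the inclusion $R\simeq R\omega\subseteq\Delta\subseteq\Theta(X)$. For $X=\varnothing$ one may take $\mathcal G=\varnothing$, so that $\Theta(X)=R$.
\end{punto}

\begin{lemma}\label{one}
Let $\chi$ be the characteristic function of $X$. Then $\Theta(X)$ is a generator, $\Theta(X)\in\cX_\chi\cap\cY_\chi$, and the cokernel of the unit lies in $\cX_\chi$.
\end{lemma}

\begin{proof}
The triangle $R\to\Delta\to\Delta/R\omega\to R[1]$ shows that $\Theta(X)$ is a generator. The relations give $(x)\delta(X)=\delta(X)$ for all $x\in\mathcal G$, so $\Theta(X)\in\cY_\chi$ by Lemma \ref{width}.

Let $\Delta^{l}\subseteq\Delta$ be spanned by the words of length at most $l$ and the pairs $(w,x)$ with $w$ of length less than $l$. Then $\Delta^0=R\omega\in\cP_\chi$, and $\Delta^{l+1}/\Delta^l$ is a direct sum of complexes $R\xrightarrow{-x}R^{r(x)}$ in degrees $1$ and $0$. These belong to $\cP_\chi$, because $x$ is a non-zero vector over $k(\p)$ for $\p\notin X$. Hence $\Delta$ and $\Delta/R\omega$ lie in $\cX_\chi$.
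\end{proof}

\begin{definition}
For a Thomason function $f\ge0$ we define
\[
\Theta(f):=\bigotimes_{n\ge1}\Theta(X_n(f)):=\varinjlim_m\ \Theta(X_1(f))\otimes_R\dots\otimes_R\Theta(X_m(f)),
\]
where the transition maps are induced by the units. If $f$ is bounded, we take this to be a finite tensor product. If $f$ has a negative minimum $a$, we put $\Theta(f):=\Theta(f-a)[a]$.
\end{definition}

The following theorem is the basis of the remaining sections.

\begin{theorem}\label{key}
For every Thomason function $f$ we have $\Theta(f)\in\cX_f$ and $\langle\Theta(f)\rangle=\cY_f$. Consequently, the following are equivalent:
\begin{enumerate}
\item $\cY_f$ is a silting class;
\item $\Theta(f)$ is a generator;
\item $\Theta(f)$ is silting, with silting class $\cY_f$.
\end{enumerate}
These conditions hold if $f$ is bounded.
\end{theorem}

\begin{proof}
We may assume $f\ge0$. Let $\Theta_m$ be the product of the first $m$ factors, with $\Theta_0=R$. By adjunction, derived tensor products of generators are generators. So $\Theta_m$ is a generator, which gives (2) for bounded $f$.

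The characteristic functions of $X_1(f),\dots,X_m(f)$ add up to $\min(f,m)$. By Lemma \ref{one} and Proposition \ref{tensor}, $\Theta_m\in\cY_{\min(f,m)}$ and $\Theta_{m+1}/\Theta_m\in\cX_f$. Passing to the limit, we get $\Theta(f)\in\cX_f\cap\cY_f$ and $\Theta(f)/R\in\cX_f$.

Put $g_m:=\max(f-m,0)$ and $W_m:=\bigotimes_{n>m}\Theta(X_n(f))=\Theta(g_m)$. Since $\Theta(f)=\Theta_m\otimes_RW_m$ and $\Theta_m$ is a generator, we have
\begin{equation}\label{tail}
W_m/R\in\cX_{g_m},\qquad\RHom(\Theta(f),M)=0\ \Rightarrow\ \RHom(W_m,M)=0.
\end{equation}

Now let $M\in\cY_f$ and consider the triangle (\ref{tri}) for $T=\Theta(f)$. Then $V\in\cY_f$, so $\RHom(\Theta(f),V)\in\D_{\ge0}\cap\D_{\le-1}$ is zero. Suppose that $V\ne0$, and let $m\ge0$ be the degree of its lowest non-zero homology. Then $V[-m]\in\cY_{g_m}$. By (\ref{tail}), every morphism $R\to V[-m]$ extends to $W_m$ and is therefore zero. This contradicts $H_m(V)\neq0$. Hence $\cY_f=\langle\Theta(f)\rangle$.

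If $\RHom(\Theta(f),M)=0$, it follows that $\RHom(N,M)=0$ for all $N\in\cY_f$. This gives $(1)\Rightarrow(2)$. Lemma \ref{crit} (1) gives $(2)\Rightarrow(3)$, and $(3)\Rightarrow(1)$ is trivial.
\end{proof}

\section{Tilting and Cotilting Modules}

We first treat silting complexes, and then decide which of them are modules.

\begin{theorem}\label{monoid}
The derived tensor product of two silting complexes is a silting complex. The assignments $T\mapsto f_T$ and $f\mapsto\Theta(f)$ are mutually inverse isomorphisms between the monoid of equivalence classes of silting complexes under $\lo$ and the additive monoid of bounded Thomason functions.
\end{theorem}

\begin{proof}
Let $T$ be a silting complex. Then $f_T$ is bounded, and $T\pp=\cY_{f_T}$ by Lemma \ref{known} (2) and Proposition \ref{class}. Together with Theorem \ref{key}, this gives the bijection. It also shows that $T\in\cX_{f_T}\cap\cY_{f_T}$.

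Let $T'$ be another silting complex and $h:=f_T+f_{T'}$. Then $T\lo T'$ is a generator, and it lies in $\cX_h\cap\cY_h$ by Proposition \ref{tensor}. By Lemma \ref{crit} (1), it is silting with class $\cY_h$.
\end{proof}

\begin{lemma}\label{module}
A silting complex $T$ with $0\le f_T\le n$ is isomorphic to a module if and only if $X_1(f_T)\supseteq\dots\supseteq X_n(f_T)$ is a characteristic sequence.
\end{lemma}

\begin{proof}
We have $T\in\cY_{f_T}\subseteq\D_{\ge0}$. So $T$ is a module if and only if $T^c\simeq\RHom(T,R^c)$ lies in $\D_{\ge0}$, that is, $R^c\in\cY_{f_T}$. Now $K(I)\lo R^c\simeq(K(I)^*)^c$. By Lemma \ref{width}, the condition says that the Koszul cohomology $H^j(I;R)$ vanishes for all $I\in\cF(X_i(f_T))$ and $j<i$. This is equivalent to (\ref{char}), since $H^j(I;R)$ and $\Ext^j_R(R/I,R)$ first become non-zero in the same degree (see \cite[Section 3]{HS}).
\end{proof}

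\begin{theorem}\label{MAIN}
Let $R$ be a commutative ring and $n\ge1$.
\begin{enumerate}
\item For every characteristic sequence $X_1\supseteq\dots\supseteq X_n$, the module $\delta(X_1)\otimes_R\dots\otimes_R\delta(X_n)$ is $n$-tilting, with tilting class
\[
\{{}_RM\mid\Tor_j^R(R/I,M)=0\text{ for all }1\le i\le n,\ I\in\cF(X_i),\ j<i\}.
\]
Every $n$-tilting module is equivalent to the module of exactly one characteristic sequence.
\item In this situation, let $T_i$ be any $1$-tilting module with tilting class $X_i$-$\mathrm{Div}$. Then $T_1\otimes_R\dots\otimes_RT_n$ is $n$-tilting and equivalent to the module in \emph{(1)}.
\item Let $T,T'$ be tilting modules with characteristic sequences $(X_i)$ and $(X'_j)$, extended by $X_0=X'_0=\Spec(R)$ and by empty sets. Then $\Tor^R_m(T,T')=0$ for all $m>0$ if and only if the sets
\[
X''_l:=\bigcup_{i+j=l}X_i\cap X'_j\qquad(l\ge1)
\]
form a characteristic sequence. In this case $T\otimes_RT'$ is a tilting module with this sequence.
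\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $f$ be the sum of the characteristic functions of the $X_i$, so that $X_i(f)=X_i$. By Theorem \ref{key}, $\Theta(f)=\Theta(X_1)\otimes_R\dots\otimes_R\Theta(X_n)$ is silting. It consists of free modules in degrees $0,\dots,n$. By Lemma \ref{module}, it is a resolution of its zeroth homology, which is $\delta(X_1)\otimes_R\dots\otimes_R\delta(X_n)$ by right exactness. This module is $n$-tilting by Lemma \ref{known} (1), and its tilting class consists of the modules in $\cY_f$.

Conversely, an $n$-tilting module $T$ is a silting complex with $0\le f_T\le n$. The sequence $(X_i(f_T))$ is characteristic by Lemma \ref{module}. By Theorem \ref{monoid}, $T$ is equivalent to $\Theta(f)$ precisely for $f=f_T$.

(2) By (1) for $n=1$, $T_i$ is equivalent to $\delta(X_i)$, so $f_{T_i}$ is the characteristic function of $X_i$. By Theorem \ref{monoid}, $T_1\lo\dots\lo T_n$ is a silting complex with function $f$, and its projective dimension is at most $n$. By Lemma \ref{module} it is a module, so it equals $T_1\otimes_R\dots\otimes_RT_n$.

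(3) Apply Lemma \ref{module} to the silting complex $T\lo T'$, and use (\ref{sum}).
\end{proof}

\begin{remark}
Let $R$ be an APD that is not a field. For every non-zero ideal $J$, the set $V(J)$ is finite and equals $V(I)$ for a finitely generated $I\subseteq J$. If $I$ is proper and $0\ne a\in I$, then $\Ext^1_R(R/I,R)\simeq\Hom_R(R/I,R/aR)$, which is non-zero because $R/aR$ is perfect. So in a characteristic sequence $X_2=\varnothing$, while $X_1$ is an arbitrary subset of $\Max(R)$. This is the parametrization in \cite{AJ}. The module $T(X)$ of that paper is equivalent to $\delta(\Max(R)\setminus X)$.
\end{remark}

For a multiplicative set $S$ of non-zero elements of a domain, let $\delta_S$ be the Fuchs-Salce module \cite{FS}. It is $1$-tilting, and its tilting class consists of the $S$-divisible modules. By \cite{AJ}, these modules suffice over a coprimely packed APD. This hypothesis is also necessary.

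\begin{corollary}
Over a domain $R$, every tilting module is equivalent to some $\delta_S$ if and only if every finitely generated ideal has the same radical as a principal ideal. An APD has this property if and only if it is coprimely packed.
\end{corollary}

\begin{proof}
The sequence of $\delta_S$ is given by $X_1=\bigcup_{s\in S}V(s)$ and $X_2=\varnothing$. For a finitely generated ideal $I\ne0$, the set $V(I)$ is a characteristic sequence of length one. If it has the above form, then $V(I)=V(s)$ for some $s\in S$ by \ref{compact}.

Conversely, assume the condition on radicals and let $(X_i)$ be characteristic. Then $X_1$ has the above form with $S=\{s\mid V(s)\subseteq X_1\}$. Moreover $X_2=\varnothing$, because $\Ext^1_R(R/sR,R)\simeq R/sR$ for $s\ne0$.

Finally, let $R$ be an APD with this property, and let a non-zero ideal $J$ lie in a union of maximal ideals $\m_\lambda$. Then $V(J)=V(s)$ for some $s$, which we may take in $J$. Some $\m_\lambda$ contains $s$, and hence contains $J$. So $R$ is coprimely packed.
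\end{proof}

Character duality matches the tilting modules with the cotilting modules of cofinite type, up to equivalence \cite{GT}. Over a Noetherian ring all cotilting modules are of cofinite type \cite{APST}. So Theorem \ref{MAIN} has the following consequence; other representatives are given in \cite{HS}.

\begin{corollary}
The modules $(\delta(X_1)\otimes_R\dots\otimes_R\delta(X_n))^c$, for $(X_i)$ characteristic, represent the $n$-cotilting modules of cofinite type. If $R$ is Noetherian, they represent all $n$-cotilting modules.
\end{corollary}

\section{Silting Objects}

We now drop boundedness. Two questions arise: which silting objects are equivalent to some $\Theta(f)$, and which $\Theta(f)$ are silting?

\begin{lemma}\label{pure}
Let $\cY=T\pp$ be a silting class.
\begin{enumerate}
\item If $N$ is a module and $N^{cc}[n]\in\cY$, then $N[n]\in\cY$.
\item If $M\in\D$ and $M_\m\in\cY$ for all $\m\in\Max(R)$, then $M\in\cY$.
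\end{enumerate}
\end{lemma}

\begin{proof}
We view complexes as modules, as is done for bounded complexes in \cite{MV}. Let $\Lambda$ be the unital $R$-algebra generated by orthogonal idempotents $e_i$ and elements $d_i=e_{i-1}d_ie_i$ with $d_{i-1}d_i=0$, for $i\in\mathbb Z$. The exact functor $\iota:M\mapsto\bigoplus_iM_i$ from complexes to left $\Lambda$-modules has the exact right adjoint $\rho:N\mapsto(e_iN)_i$. Moreover $\rho\iota=\mathrm{id}$, and $\rho$ preserves products and direct limits. Represent $T$ by a bounded below complex of projective modules. Then
\[
\Ext^1_\Lambda(\iota(T[-j]),N)\simeq\Hom_\D(T,(\rho N)[j+1]).
\]
So $\mathcal B:=\{N\mid\rho N\in\cY\}$ is the right half of the cotorsion pair generated by the $\iota(T[-j])$, $j\ge0$. It is closed under direct limits by \ref{aisle}, hence under pure submodules by Lemma \ref{known} (3). It remains to note that for every $\Lambda$-module $L$ the maps $L\to L^{cc}$ and $L\to\prod_\m L_\m$ are pure monomorphisms.
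\end{proof}

A local-global principle for compactly generated t-structures is proved in \cite{HHZ}. We need the following counterpart for arbitrary silting objects.

\begin{theorem}\label{finite}
The following are equivalent for a silting object $T$:
\begin{enumerate}
\item $T$ is of finite type;
\item $f_T$ is Thomason, and $\Theta(f_T)$ is a silting object equivalent to $T$;
\item $T_\m$ has finite flat dimension for every $\m\in\Max(R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $f:=f_T$ and $\cY:=T\pp$.

$(1)\Rightarrow(2)$ Combine Proposition \ref{class} and Theorem \ref{key}.

$(2)\Rightarrow(3)$ By Theorem \ref{key}, $\cY=\cY_f$. For an $R_\m$-module $N$, (\ref{local}) gives $N^c[f(\m)]\in\cY$. This means that $T\lo N\in\D_{\le f(\m)}$.

$(3)\Rightarrow(1)$ Let $T_\m$ have flat dimension at most $n$, and let $N$ be an $R_\m$-module. Then $\RHom(T,N^{cc})\simeq(T\lo N^c)^c\in\D_{\ge-n}$, so $N[n]\in\cY$ by Lemma \ref{pure} (1). Thus $T_\m$ has projective dimension at most $n$ over $R_\m$. It follows that $T_\p$ is a silting complex over $R_\p$ for every prime $\p$. By Theorem \ref{monoid}, the restriction $f_\p$ of $f$ to $\Spec(R_\p)$ is Thomason and
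\begin{equation}\label{stalk}
\cY\cap\D(R_\p)=\cY_{f_\p}.
\end{equation}
In particular, each set $X_n:=\{f\ge n\}$ is closed under specialization.

Let $\p\in X_n$. By (\ref{stalk}) there is a finitely generated ideal $I\subseteq\p$ such that $K(I)\lo M_\p\in\D_{\ge n}$ for all $M\in\cY$. Put $H:=\bigoplus_{j<n}H_j(K(I)\lo T)$; this sum is finite by Lemma \ref{crit} (2). Taking for $M$ the product of copies of $T$ indexed by the set $H$, we get $(H^H)_\p=0$. So some $s\notin\p$ kills the element $(h)_{h\in H}$, that is, $sH=0$. For $\q\in V(I)\setminus V(s)$ we obtain $K(I)\lo T\lo k(\q)\in\D_{\ge n}$, whence $f(\q)\ge n$. Therefore $X_n$ is open in the constructible topology.

Now $V(\p)\subseteq X_n$, and $V(\p)$ is the directed intersection of the sets $V(I')$ with $I'\subseteq\p$ finitely generated. By compactness, one of these lies in $X_n$. So $f$ is Thomason. Membership in $\cY$ and in $\cY_f$ can be tested at the maximal ideals, by Lemmas \ref{pure} (2) and \ref{width} respectively. Hence (\ref{stalk}) gives $\cY=\cY_f=\cP_f\pp$.
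\end{proof}

\begin{corollary}\label{semiart}
Assume that for every $\m\in\Max(R)$ the injective envelope $E$ of $k(\m)$ is a semiartinian $R_\m$-module. Then all silting objects in $\D$ are of finite type.
\end{corollary}

\begin{proof}
Let $T$ be silting and $r:=f_T(\m)$. The class $T\pp$ contains $k(\m)[r]$ and is closed under extensions and direct limits. So it contains $N[r]$ for every $R_\m$-submodule $N\subseteq E$. Taking $N=\Hom_R(R/I,E)$, we get $(T\lo R/I)_\m\in\D_{\le r}$ for every ideal $I$. Thus $T_\m$ has flat dimension at most $r$, and Theorem \ref{finite} applies.
\end{proof}

\begin{theorem}\label{all}
Let $R$ be a Noetherian ring or an APD. Then $f\mapsto\Theta(f)$ is a bijection from the finite Thomason functions onto the equivalence classes of all silting objects in $\D$.
\end{theorem}

\begin{proof}
Corollary \ref{semiart} applies: $E$ is Artinian in the Noetherian case, and torsion modules over an APD are semiartinian. By Theorems \ref{finite} and \ref{key}, it remains to show that $\Theta(f)$ is a generator for finite $f$.

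Let $\RHom(\Theta(f),M)=0$. Since $k(\p)[f(\p)]\in\cY_f=\langle\Theta(f)\rangle$, we have $\RHom(k(\p),M)=0$ for all $\p$. The localizing subcategory generated by the residue fields contains $R$. For Noetherian rings this is proved in \cite{Ne}; for an APD with quotient field $Q$ it holds because $Q/R$ is semiartinian. Hence $M=0$.
\end{proof}

Finite type is not automatic in general. The next example should be compared with the unbounded cosilting objects over valuation domains in \cite[Section 9]{BH}.

\begin{example}
Let $R$ be a valuation domain whose prime ideals are $0=\p_0\subsetneq\p_1\subsetneq\cdots$ and $\m=\bigcup_n\p_n$; the lexicographically ordered group $\bigoplus_{n\ge1}\mathbb Z$ is a suitable value group. Put $k:=R/\m$ and choose $x_n\in\p_n\setminus\p_{n-1}$. Then $\m=\bigcup_nx_nR$ is flat and idempotent. So $k\lo k\simeq k$, and $\D(k)$ is a full subcategory of $\D$. Define a Thomason function by $g(\p_n):=n$ and $g(\m):=\infty$, so that $X_n(g)=V(x_n)$ for $n\ge1$. We claim that
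\[
T:=\Theta(g)\oplus k
\]
is silting but not of finite type.

Let $M\in\cY_g$. Then $k\lo M\in\D_{\ge n}$ for all $n$, so $\RHom(M,N)=0$ for all $N\in\D(k)$. Also $\RHom(k,M)$ is the homotopy limit of the complexes
\[
\RHom(R/x_nR,M)\simeq(R/x_nR\lo M)[-1]\in\D_{\ge n-1},
\]
so it is zero. Thus $\cY_g$ and $\D(k)$ are orthogonal in both directions. It follows that
\[
\mathcal Z:=\{M\oplus N\mid M\in\cY_g,\ N\in\D(k)\cap\D_{\ge0}\}
\]
is closed under coproducts, extensions and $[1]$, and that $T\in\mathcal Z\subseteq T\pp$.

Suppose that $\RHom(T,L)=0$. As $\p_n$ is an $R_{\p_n}$-module, (\ref{local}) gives $\p_n[n]\in\langle\Theta(g)\rangle$, so $\RHom(\p_n,L)=0$. Hence $\RHom(\m,L)=0$. Together with $\RHom(k,L)=0$, this gives $L=0$. By Lemma \ref{crit} (1), $T$ is silting with class $\mathcal Z$. But $f_T(\p_1)=1$ and $f_T(\m)=0$, so $f_T$ is not Thomason. By Proposition \ref{class}, $T$ is not of finite type.
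\end{example}

We turn to the second question. Phantom morphisms are used below in the same spirit as in the proof that faithfully flat algebras are descendable over rings of cardinality less than $\aleph_\omega$ (see \cite{Ma}).

\begin{theorem}\label{small}
If $|R|<\aleph_\omega$, then $f\mapsto\Theta(f)$ is a bijection from the finite Thomason functions onto the equivalence classes of silting objects of finite type.
\end{theorem}

\begin{proof}
By Theorems \ref{key} and \ref{finite} and Lemma \ref{perf}, we need to show for finite $f\ge0$ that
\[
\cK:=\{M\mid\RHom(\Theta(f),M)=0\}
\]
is zero. By Lemma \ref{known} (4), there is $e\geq 1$ such that every composite of $e$ phantoms vanishes. Every object of $\D$ is represented by a direct limit of perfect complexes. So a morphism from a perfect complex to $N\lo N'$ factors through the tensor product of two morphisms $P\to N$ and $P'\to N'$ with $P,P'$ perfect. In particular, phantoms stay phantom after tensoring with an object, and a tensor product of $e$ phantoms is zero. For an ideal $I$ put $R_{[I]}:=(1+I)^{-1}R$.

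\textbf{Claim.} If $\cK\ne0$ and $n\ge1$, then $\cK\cap\D(R_{[I]})\ne0$ for some $I\in\cF(X_n(f))$.

Suppose that there is no such $I$, and let $M\in\cK$. Then $\RHom(R_{[I]},M)=0$ for all $I\in\cF(X_n(f))$, since this object lies in $\cK\cap\D(R_{[I]})$. Let $\gamma_I:\Gamma_I\to R$ be the fibre of $R\to R_{[I]}$. It follows that
\begin{equation}\label{gamma}
u\otimes\gamma_I=0\ \Rightarrow\ u=0\qquad\text{for every morphism }u:N\to M.
\end{equation}

Let $\varphi:J\to R$ be the fibre of the unit $R\to W_{n-1}$, with the notation of (\ref{tail}). For $\p\notin X_n(f)$ we have $R_\p\in\cY_{g_{n-1}}$ by (\ref{local}), so $\Hom_\D(J,R_\p)=0$ by (\ref{tail}). Let $P$ be perfect and let $\psi:P\to R$ factor through $\varphi$. Then the submodule $R\psi\subseteq\Hom_\D(P,R)$ is supported in $X_n(f)$. By \ref{compact}, $I\psi=0$ for some $I\in\cF(X_n(f))$. On the other hand, any $\psi':P'\to R$ with $P'$ perfect that factors through $\gamma_I$ is killed by an element of $1+I$. Hence $\psi\otimes\psi'=0$. This shows that $\psi\otimes\gamma_I$ is phantom.

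Take $e$ such morphisms $\psi_i$, with ideals $I_i$, and any $v:P_0\to M$. Then $v\otimes\bigotimes_i(\psi_i\otimes\gamma_{I_i})=0$, so $v\otimes\psi_1\otimes\dots\otimes\psi_e=0$ by (\ref{gamma}). Therefore $\mathrm{id}_M\otimes\varphi^{\otimes e}$ is phantom. So $\mathrm{id}_M\otimes\varphi^{\otimes e^2}$ is a composite of $e$ phantoms, and it vanishes. In particular, $u\otimes\varphi^{\otimes e^2}=0$ for every $u:N\to M$. But $\RHom(W_{n-1},M)=0$ by (\ref{tail}), so $u\mapsto u\otimes\varphi$ is injective on morphisms to $M$. Thus $M=0$, which proves the Claim.

Now suppose that $\cK\ne0$. The construction of $\Theta(f)$ commutes with localization, and $\cK\cap\D(R_{[I]})$ is the class $\cK$ for the ring $R_{[I]}$ and the restriction of $f$. So we may apply the Claim repeatedly, for $n=1,2,\dots$. We obtain non-zero rings $R_0=R$ and $R_n=(R_{n-1})_{[I_n]}$ with
\[
\Max(R_n)=\Max(R_{n-1})\cap V(I_n)\subseteq X_n(f).
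\]
These sets form a descending chain of non-empty closed subsets of the quasi-compact space $\Max(R)$. At a common point $f$ takes the value $\infty$, a contradiction.
\end{proof}

Finally we show that $\aleph_\omega$ is the exact threshold. The same threshold was found for descendability by K. Aoki \cite{Ao} and I. Zelich \cite{Ze}, who also work with sets of variables or points of increasing cardinalities.

\begin{lemma}\label{huge}
Let $A=\mathbb Q[\Omega]$ be a polynomial ring in $\aleph_\omega$ variables and $S$ its set of monomials. Then $\RHom_A(S^{-1}A,F)=0$ for every free $A$-module $F$.
\end{lemma}

\begin{proof}
Choose $\varnothing=\Omega_0\subseteq\Omega_1\subseteq\dots\subseteq\Omega$ with $|\Omega_n|=\aleph_n$ for $n\ge1$. Let $A_n:=\mathbb Q[\Omega_n]$, and let $Q_n$ be the corresponding Laurent polynomial ring. Unadorned tensor products in this proof are over $\mathbb Q$. We show by induction that
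\begin{equation}\label{ind}
\RHom_{A_n}(Q_n,A_n\otimes U)\in\D_{\le-n}\quad\text{for every vector space }U.
\end{equation}
This suffices, because $\RHom_A(S^{-1}A,F)\simeq\RHom_A(S^{-1}A,\RHom_{A_n}(Q_n,F))$ then lies in $\D_{\le-n}$ for every $n$.

The case $n=0$ is trivial. Assume (\ref{ind}) and put $\Phi(U):=\Ext^n_{A_n}(Q_n,A_n\otimes U)$. The module $Q_n$ has a resolution by free modules of rank at most $\aleph_n$. So every element of $\Phi(U)$ comes from $\Phi(U_0)$ for a subspace $U_0\subseteq U$ of dimension at most $\aleph_n$. With $U':=\mathbb Q[\Omega_{n+1}\setminus\Omega_n]\otimes U$ we have
\[
\RHom_{A_{n+1}}(Q_{n+1},A_{n+1}\otimes U)\simeq\RHom_{A_{n+1}}\big(Q_{n+1},\RHom_{A_n}(Q_n,A_n\otimes U')\big).
\]
This complex lies in $\D_{\le-n}$, and its homology in degree $-n$ is $\Hom_{A_{n+1}}(Q_{n+1},\Phi(U'))$.

Let $v$ be in the image of such a homomorphism, and choose $U_0\subseteq U'$ for $v$ as above. Some variable $t\in\Omega_{n+1}\setminus\Omega_n$ does not occur in $U_0$. The substitution $\pi:U'\to U'$, $t\mapsto0$, fixes $U_0$ and satisfies $\pi\circ t=0$. Since $v=tv'$ for some $v'$, we get $v=\Phi(\pi)v=\Phi(\pi\circ t)v'=0$.
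\end{proof}

\begin{theorem}\label{sharp}
There are a commutative ring $R$ of cardinality $\aleph_\omega$ and a finite Thomason function $f$ on $\Spec(R)$ such that $\cY_f$ is not a silting class.
\end{theorem}

\begin{proof}
\textbf{Step 1.} \emph{The ring and the function.} For $j\ge1$ put $c_j:=3^j$. Let $P_j$ be the polynomial ring over $\mathbb Q$ in disjoint sets of variables $\Omega_{j,a}$ $(1\le a\le2c_j)$, each of cardinality $\aleph_\omega$. Let $S_{j,a}$ be the set of monomials in $\Omega_{j,a}$. For every tuple $s=(s_a)\in\prod_aS_{j,a}$ adjoin to $P_j$ variables $y_{s,a}$ subject to the relation
\[
\sum_as_ay_{s,a}=1.
\]
Call the resulting algebra $A_j$. Each single relation defines a flat $P_j$-algebra, since $1-\sum_as_ay_{s,a}$ acts injectively on the polynomials with coefficients in any $P_j$-module. Hence $A_j$ is flat over $P_j$. Solving the relations shows that $S_{j,a}^{-1}A_j$ is a polynomial ring over $S_{j,a}^{-1}P_j$. Let $R$ be the tensor product of all $A_j$ over $\mathbb Q$.

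Let $Z_j$ (resp.\ $Z'_j$) be the Thomason set of those primes of $R$ that meet $S_{j,a}$ for every $a\le c_j$ (resp.\ every $a>c_j$). The relations force $Z_j\cap Z'_j=\varnothing$. So the Thomason sets
\[
E_j:=Z'_1\cap\dots\cap Z'_{j-1}\cap Z_j
\]
are pairwise disjoint. Let $f$ be $c_j$ on $E_j$ and $0$ outside $\bigcup_jE_j$. This is a finite Thomason function. We shall find $M\ne0$ with $\RHom(N,M)=0$ for all $N\in\cY_f$, so that $\cY_f$ contains no generator.

\textbf{Step 2.} \emph{The complex $M$.} Let $\Gamma_j:=\bigotimes_{a\le c_j}(R\to S_{j,a}^{-1}R)$, each factor lying in degrees $0$ and $-1$. Its homology is supported in $Z_j$. There is a triangle $\Gamma_j\to R\to L_j\to\Gamma_j[1]$, where $L_j$ is the \v Cech complex in degrees $0,\dots,1-c_j$. The terms of $L_j$ are finite sums of localizations $S_F^{-1}R$ with $\varnothing\ne F\subseteq\{1,\dots,c_j\}$, where $S_F$ is generated by the $S_{j,a}$, $a\in F$. Define $\Gamma'_j$ and $L'_j$ in the same way from the indices $a>c_j$.

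All four complexes are extended from $A_j$. By flatness over $P_j$, the $A_j$-forms of $\Gamma_j$ and $\Gamma'_j$ have homology only in degree $-c_j$. Using the maps $R\to L_i$, form the infinite tensor products
\[
M:=\bigotimes_{i\ge1}L_i,\qquad M_j:=\bigotimes_{i\ne j}L_i,
\]
so that $M=L_j\otimes_RM_j$. As a complex of $A_j$-modules, $M_j=A_j\otimes_{\mathbb Q}U_j$ for a complex $U_j$ of vector spaces in degrees $\le0$. By the K\"unneth formula, $H_0(M)=R\neq0$ and
\begin{equation}\label{deg}
\Gamma_j\lo M_j\in\D_{\le-c_j},\qquad\Gamma'_j\lo M_j\in\D_{\le-c_j}.
\end{equation}

Let $F\subseteq\{1,\dots,2c_j\}$ be non-empty and $b\notin F$. Then $S_F^{-1}A_j$ is free over $\mathbb Q[\Omega_{j,b}]$. So over this subring $S_F^{-1}M_j$ is quasi-isomorphic to a complex of free modules with zero differential, i.e.\ to a product of shifts of free modules. Lemma \ref{huge} gives $\RHom(S_{j,b}^{-1}R,S_F^{-1}M_j)=0$. This yields the first two of the equalities
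\begin{equation}\label{orth}
\RHom(L'_j,M)=0,\quad\RHom(L_j,L'_j\lo M_j)=0,\quad\RHom(\Gamma_j,M)=0.
\end{equation}
The third holds because $S_{j,a}^{-1}\Gamma_j$ is acyclic for $a\le c_j$.

\textbf{Step 3.} \emph{Orthogonality.} Let $N\in\cY_f$ and $j\ge1$. Put
\[
e_j:=c_1+\dots+c_{j-1},\qquad N':=\Gamma'_1\lo\dots\lo\Gamma'_{j-1}\lo N,\qquad N'':=L_j\lo N'.
\]
As $N\in\D_{\ge0}$, we have $N'\in\D_{\ge-e_j}$. The bounded complex $\Gamma'_1\lo\dots\lo\Gamma'_{j-1}\lo\Gamma_j$ lies in $\D_{\ge-e_j-c_j}$, and its homology is supported in $E_j\subseteq X_{c_j}(f)$. By Lemma \ref{width}, $\Gamma_j\lo N'\in\D_{\ge-e_j}$. Hence $N''\in\D_{\ge-e_j}$.

By (\ref{orth}) and adjunction,
\begin{gather*}
\RHom(N,M)\simeq\RHom(N',M)\simeq\RHom(N'',M),\\
\RHom(N'',M_j)\simeq\RHom(N'',\Gamma'_j\lo M_j).
\end{gather*}
Apply $\RHom(N'',-)$ to the triangle $\Gamma_j\lo M_j\to M_j\to M\to(\Gamma_j\lo M_j)[1]$. By (\ref{deg}), the first two terms land in $\D_{\le e_j-c_j}$. So $\RHom(N,M)\in\D_{\le e_j-c_j+1}$. Since $e_j-c_j=-(3^j+3)/2$ and $j$ is arbitrary, $\RHom(N,M)=0$.
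\end{proof}

\begin{remark}
By \cite[Proposition 5.12]{HHZ}, the finite Thomason functions parametrize the cosilting objects of cofinite type over any commutative ring. Character duality embeds the equivalence classes of silting objects of finite type into those of cosilting objects of cofinite type \cite[Theorem 3.3]{AH2}, and it respects this parametrization. By Theorems \ref{small} and \ref{sharp}, the embedding is onto whenever $|R|<\aleph_\omega$, but not for every commutative ring.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AJ} J. Abuhlail and M. Jarrar, \emph{Tilting modules over almost perfect domains}, arXiv:0903.1099.

\bibitem{AJS} L. Alonso Tarr\'\i o, A. Jerem\'\i as L\'opez and M. J. Souto Salorio, \emph{Construction of t-structures and equivalences of derived categories}, Trans. Amer. Math. Soc. 355 (2003).

\bibitem{AHT} L. Angeleri H\"ugel, D. Herbera and J. Trlifaj, \emph{Tilting modules and Gorenstein rings}, Forum Math. 18 (2006).

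\bibitem{AH1} L. Angeleri H\"ugel and M. Hrbek, \emph{Silting modules over commutative rings}, arXiv:1602.04321.

\bibitem{AH2} L. Angeleri H\"ugel and M. Hrbek, \emph{Parametrizing torsion pairs in derived categories}, arXiv:1910.11589.

\bibitem{APST} L. Angeleri H\"ugel, D. Posp\'\i\v sil, J. \v S\v tov\'\i\v cek and J. Trlifaj, \emph{Tilting, cotilting, and spectra of commutative noetherian rings}, Trans. Amer. Math. Soc. 366 (2014).

\bibitem{Ao} K. Aoki, \emph{On cohomology of locally profinite sets}, arXiv:2411.05995.

\bibitem{BH} S. Bazzoni and M. Hrbek, \emph{Definable coaisles over rings of weak global dimension at most one}, arXiv:1901.04577.

\bibitem{BS} S. Bazzoni and J. \v S\v tov\'\i\v cek, \emph{All tilting modules are of finite type}, Proc. Amer. Math. Soc. 135 (2007).

\bibitem{Be} A. Beligiannis, \emph{Relative homological algebra and purity in triangulated categories}, J. Algebra 227 (2000).

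\bibitem{FS} L. Fuchs and L. Salce, \emph{$S$-divisible modules over domains}, Forum Math. 4 (1992).

\bibitem{GT} R. G\"obel and J. Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, de Gruyter, 2006.

\bibitem{GJ} L. Gruson and C. U. Jensen, \emph{Dimensions cohomologiques reli\'ees aux foncteurs $\varprojlim^{(i)}$}, Lecture Notes in Math. 867, Springer, 1981.

\bibitem{H1} M. Hrbek, \emph{One-tilting classes and modules over commutative rings}, arXiv:1507.02811.

\bibitem{H2} M. Hrbek, \emph{Compactly generated t-structures in the derived category of a commutative ring}, arXiv:1806.00078.

\bibitem{HHZ} M. Hrbek, J. Hu and R. Zhu, \emph{Gluing compactly generated t-structures over stalks of affine schemes}, arXiv:2101.09966.

\bibitem{HNS} M. Hrbek, T. Nakamura and J. \v S\v tov\'\i\v cek, \emph{Tilting complexes and codimension functions over commutative noetherian rings}, arXiv:2207.01309.

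\bibitem{HS} M. Hrbek and J. \v S\v tov\'\i\v cek, \emph{Tilting classes over commutative rings}, arXiv:1701.05534.

\bibitem{MV} F. Marks and J. Vit\'oria, \emph{Silting and cosilting classes in derived categories}, arXiv:1704.06484.

\bibitem{Ma} A. Mathew, \emph{Examples of descent up to nilpotence}, arXiv:1701.01528.

\bibitem{Ne} A. Neeman, \emph{The chromatic tower for $D(R)$}, Topology 31 (1992).

\bibitem{PT} D. Posp\'\i\v sil and J. Trlifaj, \emph{Tilting for regular rings of Krull dimension two}, J. Algebra 336 (2011).

\bibitem{PV} C. Psaroudakis and J. Vit\'oria, \emph{Realisation functors in tilting theory}, Math. Z. 288 (2018).

\bibitem{Sa} J. \v Saroch, \emph{Approximations and Mittag-Leffler conditions: the tools}, Israel J. Math. 226 (2018).

\bibitem{We} J. Wei, \emph{Semi-tilting complexes}, Israel J. Math. 194 (2013).

\bibitem{Ze} I. Zelich, \emph{Indivisible sequences and descendability}, arXiv:2411.19944.

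\end{thebibliography}
\end{document}
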